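\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\prt}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\title[Shallow Water on the Sphere over Long Times]{Uniform Bounds on Arbitrary Time Intervals for the\\ Shallow Water Equations on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uniform $H^s$ bounds, $s>2$, are proven on time intervals of arbitrary length for the shallow water equations on a sphere with small Froude and Rossby numbers. The initial data need not be well prepared. The ratio of the Froude number to the Rossby number must be bounded and stay away from finitely many positive values, and it may tend to zero at any rate. On a short time interval, a bound in a weighted norm is obtained for every ratio, and the unweighted bound is shown to fail when the ratio is unbounded. In the absence of resonances the solution is asymptotic to a stationary zonal flow plus linear waves with shifted frequencies.
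\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove that solutions of the shallow water equations on a rapidly rotating sphere remain smooth and uniformly bounded on any prescribed time interval, provided that the Rossby number $\eps$ is small and that the ratio $\mu=\del/\eps$ of the Froude number $\del$ to $\eps$ is bounded and avoids finitely many values. Cheng and Schochet \cite{CS26} obtained uniform bounds in $H^4,H^6,\dots$ for bounded $\mu$ on a short interval, whose length is limited by the size of the data. They used a modified Laplacian that commutes with the large operator, as had been done for the equatorial beta-plane in \cite{DMS}. Their earlier paper \cite{CS19} treats surfaces of revolution, again on a short interval, and contains results on filtered limits and time averages. Zonal limits for incompressible flow were studied in \cite{CM,T16,W}. For a constant Coriolis parameter, long-time existence in another regime was shown in \cite{CT}, and three-scale limits were recently studied in \cite{DDM}.

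Our strategy is that of Babin, Mahalov and Nicolaenko \cite{BMN}: filter out the fast waves as in \cite{Sch}, and show that the resulting resonant system is globally regular. The closest precedent is the work of Gallagher and Saint-Raymond \cite{GSR} on the viscous beta-plane model. There the frequencies are roots of explicit cubics, and for all but countably many values of the rotation parameter the only nontrivial resonances are among Kelvin waves. On the sphere the frequencies are not explicit. Nevertheless, we show that their Taylor expansions through order $\mu^3$ exclude every nontrivial resonance for all but countably many $\mu$.

When $\mu\to0$, resonances among Rossby--Haurwitz waves can survive. They are governed by a well-known Diophantine system \cite{Kar}. We count its solutions and estimate the interaction coefficients, and find that the Sobolev norms of the resonant system grow at most exponentially. This covers every three-scale limit $\del\ll\eps\ll1$. As far as we know, neither this estimate nor the nonresonance result was available before.

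We also extend the short-time bound of \cite{CS26} to all $s>2$ and, in a weighted norm, to all $\mu$. The convergence theorems of \cite{CS26} are extended to ill-prepared data and to long times. We have not been able to remove the exceptional values of $\mu$ for ill-prepared data.

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:operator} analyzes the large operator and its resonances. The short-time bound is proven in Section~\ref{sec:unif}, and the long-time bound and the convergence theorems in Section~\ref{sec:conv}. The appendix contains the estimate for Rossby--Haurwitz waves.

\section{Equations and Theorems}\label{sec:results}

As in \cite{CS26}, the equations for $U=(u,h)$ on the unit sphere are
\begin{equation}\label{eq:swe}
\prt_tu+\nabla_uu=-\tfrac1\del\nabla h+\tfrac z\eps u^\perp,\qquad
\prt_th+\nabla_uh+h\dv u=-\tfrac1\del\dv u .
\end{equation}
Here $z$ is the axial coordinate, and $\perp$ is counterclockwise rotation by a right angle as seen from outside. We write $\nabla^\perp f=(\nabla f)^\perp$, $\curl u=-\dv u^\perp$ and $\Delta u=\nabla\dv u+\nabla^\perp\curl u$. The field $e=-\nabla^\perp z$ generates rotations in the longitude $\phi$, and $\prt_\phi$ is the Lie derivative along $e$. The dot product is bilinear, $\ip UV=\int U\cdot\overline V$, and $\|\cdot\|$ is the $L^2$ norm.

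\paragraph{Spaces and norms}
Set $\mu=\del/\eps$, $\kappa=(1+\mu)^{1/2}$, and
\begin{equation}\label{eq:M}
J(u,h)=(he,\,e\cdot u),\qquad M=-\Delta+\mu^2z^2+2\mu J .
\end{equation}
Up to an additive constant, $M$ is the operator found in \cite{CS26}. Since $|J|\le1$, we can define
\[
A=(M+3\kappa^2)^{1/2}\ge\kappa,\qquad \|U\|_{s,\mu}=\|A^sU\|.
\]
Lemma~\ref{lem:norm} will show that for bounded $\mu$ this norm is uniformly equivalent to the $H^s$ norm. For integer $s$ and all $\mu$ it is uniformly equivalent to
\begin{equation}\label{eq:wnorm}
|U|_s=\sum_{i+k\le s}\|w^i\nabla^kU\|,\qquad w=(\kappa^2+\mu^2z^2)^{1/2}.
\end{equation}

\begin{theorem}[Uniform bounds on arbitrary time intervals]\label{thm:long}
There is a countable set $\cE\subset(0,\infty)$ with the following property. For any $s>2$ and $K,T>0$ there is a set $\cE(s,K,T)\subset\cE$, with finitely many points in each bounded interval, such that for every compact $I\subset[0,\infty)\setminus\cE(s,K,T)$ there are $\eps_0,B>0$ for which
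\[
\eps\le\eps_0,\qquad \del/\eps\in I,\qquad \|U(0)\|_{H^s}\le K
\]
imply that the solution of \eqref{eq:swe} exists in $C^0([0,T];H^s)$ and satisfies $\max_{[0,T]}\|U\|_{H^s}\le B$.
\end{theorem}

\begin{remark}
The set $I$ may be $[0,C]$ with arbitrarily small neighborhoods of finitely many positive points removed. In particular, the lifespan tends to infinity whenever $\eps\to0$ and $\del/\eps\to0$. We do not know whether $\cE(s,K,T)$ is ever nonempty, and we obtain no rate for the growth of the lifespan.
\end{remark}

\begin{theorem}[Uniform bounds for all ratios]\label{thm:unif}
Let $s>2$.
\begin{enumerate}
\item There are $c,B>0$, depending only on $s$, such that for all $\del,\eps>0$, if $\|U(0)\|_{s,\mu}\le K$ and $\del K\le c$, then \eqref{eq:swe} has a unique solution in $C^0([0,T];H^s)$ with $T=c(1+\mu)^{s/2-1}/K$, and $\max_{[0,T]}\|U\|_{s,\mu}\le BK$.
\item Fix initial data with $u(0)\not\equiv0$, and let $\del/\eps\to\infty$ with $\del\le1$. Then there is no $T>0$ for which the solutions exist and are uniformly bounded in $C^0([0,T];H^s)$.
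\end{enumerate}
\end{theorem}

\begin{remark}
For bounded $\mu$, part (1) is \cite[Theorem 1]{CS26} for every real $s>2$. The condition $\del K\le c$ keeps the depth $1+\del h$ positive. Part (2) shows that boundedness of $\del/\eps$ is necessary both in that theorem and in Theorem~\ref{thm:long}.
\end{remark}

Let $Z_\mu$ be the $L^2$ closure of the space of zonal flows
\begin{equation}\label{eq:zonal}
\Big(g(z)e,\ C+\mu\int_0^zy\,g(y)\,dy\Big),\qquad g\in C^\infty,\quad C\in\mathbb R .
\end{equation}

\begin{theorem}[Convergence to zonal flow]\label{thm:zonal}
Let $\eps\to0$ and $\mu\to\mu_*\in[0,\infty)$. Let the initial data be bounded in $H^s$, $s>2$, and tend to $U_0$ in $L^2$. On any interval $[0,T]$ on which the solutions are bounded in $H^s$, they converge weak-$*$ in $L^\infty([0,T];H^s)$ to the orthogonal projection of $U_0$ onto $Z_{\mu_*}$.

If $U_0\in Z_{\mu_*}$, then every $T$ is allowed, even for $\mu_*\in\cE$, and $U\to U_0$ in $C^0([0,T];H^r)$ for all $r<s$.
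\end{theorem}

The last theorem involves the normal modes $\Phi_j(\mu)$ and frequencies $\omega_j(\mu)$ of Lemma~\ref{lem:modes}.

\begin{theorem}[Convergence of the waves]\label{thm:waves}
Let $\eps\to0$ and $\mu\to\mu_*\in[0,\infty)\setminus\cE$. If $\mu_*=0$, assume that $\del^2/\eps^3\to\infty$. Let the initial data tend to $U_0$ in $H^s$, $s>2$. Then for every $T$,
\begin{equation}\label{eq:profile}
\max_{0\le t\le T}\Big\|U(t)-\sum_j\ip{U_0}{\Phi_j(\mu)}\,e^{i(\omega_j(\mu)/\del+\gamma_j)t}\,\Phi_j(\mu)\Big\|_{H^s}\to0,
\end{equation}
where the real constants $\gamma_j$ are given by \eqref{eq:gamma}.
\end{theorem}

\section{The Large Operator and Its Resonances}\label{sec:operator}

As in \cite{DMS,CS26}, the substitution $h=\tilde h+\del\tilde h^2/4$ symmetrizes \eqref{eq:swe}. After the tilde is dropped, the system becomes
\begin{equation}\label{eq:sym}
\prt_tU+Q(U,U)=\tfrac1\del LU,
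\end{equation}
where, for $U=(u,h)$ and $V=(v,k)$,
\[
Q(U,V)=\big(\nabla_uv+\tfrac h2\nabla k,\ \nabla_uk+\tfrac h2\dv v\big),\qquad
LU=(-\nabla h+\mu zu^\perp,\ -\dv u).
\]
The operator $L$ is antisymmetric.

\paragraph{The commuting operator}
The relation $[M,L]=0$ is due to \cite{CS26}. We give a short proof based on the linearized potential vorticity $\cV U=\curl u+\mu zh$; compare \cite{MO}.

\begin{lemma}\label{lem:comm}
We have $\cV LU=\mu\,u\cdot\nabla z$ and $[M,L]=0$.
\end{lemma}

\begin{proof}
The first identity follows from $\curl(zu^\perp)=\dv(zu)$. Since $\cV^*f=(-\nabla^\perp f,\mu zf)$ and $e^\perp=\nabla z$,
\begin{align*}
L^2U&=(\nabla\dv u-\mu z\nabla^\perp h-\mu^2z^2u,\ \ \Delta h+\mu z\curl u-\mu e\cdot u),\\
\cV^*\cV U&=(-\nabla^\perp\curl u-\mu z\nabla^\perp h+\mu he,\ \ \mu z\curl u+\mu^2z^2h).
\end{align*}
Hence $M=S-L^2$, where $S=\cV^*\cV+\mu J$ is symmetric. Moreover,
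\[
SLU=-\mu\big(\nabla^\perp(u\cdot\nabla z)+(\dv u)e,\ \prt_\phi h\big)=-\mu\prt_\phi U .
\]
Taking adjoints gives $LS=-\mu\prt_\phi=SL$.
\end{proof}

\paragraph{Normal modes}
Let $j=(l,m,\sigma)$ run over $l\ge1$, $|m|\le l$, $\sigma\in\{0,\pm1\}$, and also the value $(0,0,0)$. Write
\[
\bar j=(l,-m,-\sigma),\qquad n=l(l+1),\qquad c=m/n\quad(l\ge1).
\]
We call $j$ a \emph{gravity} mode if $\sigma\ne0$, a \emph{Rossby} mode if $\sigma=0\ne m$, and \emph{steady} if $\sigma=m=0$.

Let $\cR$ be the antiunitary involution that combines the reflection $\phi\mapsto-\phi$, the sign change $u\mapsto-u$, and complex conjugation. Then
\begin{equation}\label{eq:rev}
\cR L=-L\cR,\qquad \cR M=M\cR,\qquad \cR Q(U,V)=-Q(\cR U,\cR V).
\end{equation}
For fixed $m$, the orthonormal spherical harmonics $Y_k=Y_k^m$ give an orthonormal basis
\[
H_k=(0,Y_k),\qquad D_k=(in_k^{-1/2}\nabla Y_k,0),\qquad R_k=(n_k^{-1/2}\nabla^\perp Y_k,0)
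\]
of the eigenspace $\prt_\phi=im$. Here $n_k=k(k+1)$, and $D_0,R_0$ are absent.

\begin{lemma}\label{lem:modes}
There are real numbers $\omega_j(\mu)$ and smooth fields $\Phi_j(\mu)$, real analytic in $\mu\in\mathbb R$, such that the $\Phi_j$ form an orthonormal basis of eigenfunctions of $M$, and
\[
L\Phi_j=i\omega_j\Phi_j,\qquad \prt_\phi\Phi_j=im\Phi_j,\qquad \cR\Phi_j=\Phi_j,\qquad \overline{\Phi_j}=\Phi_{\bar j},\qquad \omega_{\bar j}=-\omega_j .
\]
Moreover $\omega_j(0)=\sigma\sqrt n$. For bounded $\mu$ the eigenvalue of $M$ is $n+O(1)$, uniformly in $j$.
\end{lemma}

\begin{proof}
Fix $m$. A self-adjoint analytic family with fixed domain and compact resolvent has an analytic orthonormal eigenbasis along the real axis \cite[Theorem VII.3.9]{Kato}. Apply this to $M$. By elliptic regularity the eigenfunctions are analytic in every $H^p$. The eigenvalues have derivative at most $\|\prt_\mu M\|$ in modulus, which gives the last assertion.

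By Lemma~\ref{lem:comm}, $-iL$ acts as an analytic Hermitian matrix on each group of eigenfunctions whose eigenvalues coincide identically. This matrix can be diagonalized analytically \cite[\S II.6]{Kato}. At $\mu=0$ the joint eigenvalues of $(M,-iL)$ are simple. They are $(n,\pm\sqrt n)$ with eigenvector $D_l\pm H_l$, and $(n,0)$ with eigenvector $R_l$, or $H_0$ if $l=0$. This labels the branches, and shows that each is unique up to an analytic phase.

By \eqref{eq:rev}, $\cR\Phi_j$ is a unimodular multiple of $\Phi_j$, so the phase can be chosen to make $\cR\Phi_j=\Phi_j$. Then $\overline{\Phi_j}=\pm\Phi_{\bar j}$ and $\omega_{\bar j}=-\omega_j$. If $j\ne\bar j$, we choose the signs so that $+$ holds. If $j$ is steady then $\omega_j\equiv0$, so the velocity of $\Phi_j$ is parallel to $e$ by Lemma~\ref{lem:comm}. For such a zonal field $\cR\Phi_j=\overline{\Phi_j}$, so $\Phi_j$ is real.
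\end{proof}

The next calculation uses the classical recurrence of Hough \cite{Hough,LH}. Set
\[
p_k^2=\frac{(k^2-1)(k^2-m^2)}{k^2(4k^2-1)},\qquad P=p_l^2+p_{l+1}^2,\qquad
\beta=\frac{p_l^2}{l(l-1)}+\frac{p_{l+1}^2}{(l+1)(l+2)},
\]
omitting the first term of $\beta$ when $l=1$. Then $\beta>0$, and for $m\ne0$ simplification gives
\begin{equation}\label{eq:beta}
\beta=F(n)-c^2G(n),\qquad F(n)=\frac6{4n-3}-\frac1n,\qquad G(n)=\frac12-\frac1n+\frac{27}{2(4n-3)} .
\end{equation}

\begin{lemma}\label{lem:exp}
For fixed $l\ge1$ and $m$, as $\mu\to0$,
\begin{align}
\omega_{l,m,0}&=-c\mu+c\beta\mu^3+O(\mu^4),\label{eq:R}\\
\omega_{l,m,\pm1}&=\pm\sqrt n-\frac c2\mu\pm\frac{P+c^2/4}{2\sqrt n}\mu^2-\frac{c\beta}2\mu^3+O(\mu^4).\label{eq:G}
\end{align}
\end{lemma}

\begin{proof}
Write $\Phi_j=\sum(h_kH_k+d_kD_k+r_kR_k)$. We use
\begin{gather*}
\int z\nabla^\perp Y_k\cdot\nabla\overline{Y_{k'}}=-im\,\delta_{kk'},\qquad
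\int z\nabla Y_k\cdot\nabla\overline{Y_{k'}}=\tfrac12(n_k+n_{k'}-2)\int zY_k\overline{Y_{k'}},\\
\int zY_{k-1}\overline{Y_k}=\Big(\frac{k^2-m^2}{4k^2-1}\Big)^{1/2},
\end{gather*}
and the fact that multiplication by $z$ couples only adjacent degrees. The eigenvalue equation becomes
\begin{align*}
\omega h_k&=\sqrt{n_k}\,d_k,\\
(\omega+\mu m/n_k)d_k-\sqrt{n_k}\,h_k&=\mu(p_kr_{k-1}+p_{k+1}r_{k+1}),\\
(\omega+\mu m/n_k)r_k&=\mu(p_kd_{k-1}+p_{k+1}d_{k+1}).
\end{align*}
Put $p_-=p_l$ and $p_+=p_{l+1}$.

For $\sigma=0$ we have $r_l(0)\ne0$, while $\omega$ and all other coefficients are $O(\mu)$. The first two equations give $d_{l\pm1}=-\mu\omega p_\pm r_l/n_{l\pm1}+O(\mu^3)$. The third then gives $\omega+\mu c=-\mu^2\omega\beta+O(\mu^4)$, which proves \eqref{eq:R}.

For $\sigma\ne0$ we have $d_l(0)\ne0$, and every $r_k$ is $O(\mu)$. Since $\omega(0)^2\neq n_{l\pm2}$, the first two equations give $d_{l\pm2}=O(\mu^2)$. Hence
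\[
r_{l\pm1}=\frac{\mu p_\pm d_l}{\omega+\mu m/n_{l\pm1}}+O(\mu^3).
\]
The equations with $k=l$ now yield $\omega^2+\mu c\omega-n=\mu^2P-\mu^3m\beta/\omega+O(\mu^4)$, which proves \eqref{eq:G}.
\end{proof}

\paragraph{Resonances}
A \emph{triad} is a triple $(j_1,j_2,j_3)$ with $m_1+m_2+m_3=0$. From now on, subscripts on $l,m,n,c,\beta$ refer to the members of a triad, and
\[
\Omega(\mu)=\omega_{j_1}+\omega_{j_2}+\omega_{j_3}.
\]
A triad is \emph{trivial} if one member is steady and the other two are either both steady or of the form $j,\bar j$. In that case $\Omega\equiv0$.

\begin{lemma}\label{lem:res}
For every nontrivial triad, $\Omega$ vanishes to order at most three at $\mu=0$. If $\Omega(0)=\Omega'(0)=0$, then the triad consists of either
\begin{enumerate}
\item[(a)] two gravity modes of the same degree $l$ and one Rossby mode with $n=2l(l+1)$, or
\item[(b)] three Rossby modes with $c_1+c_2+c_3=0$.
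\end{enumerate}
\end{lemma}

\begin{proof}
If there is exactly one gravity mode, then $\Omega(0)\ne0$. The same holds if there are three. Indeed, $0<l+\frac12-\sqrt n<\frac1{10}$ for $l\ge1$, so $\Omega(0)$ is then within $\frac3{10}$ of half an odd integer.

Suppose that exactly $j_1$ and $j_2$ are gravity modes, and that $\Omega(0)=0$. Then they have the same degree $l$ and opposite $\sigma$. Since the triad is nontrivial, $m_3\ne0$. By Lemma~\ref{lem:exp},
\[
\Omega'(0)=m_3\Big(\frac1{2n_1}-\frac1{n_3}\Big),
\]
which vanishes only in case (a). In that case $l\ge2$, because $4$ is not of the form $l_3(l_3+1)$. The quantity $P+c^2/4$ is affine in $m^2$, with slope at most
\[
\frac1{4n_1^2}-\frac{l^2-1}{l^2(4l^2-1)}<0 .
\]
So $\Omega''(0)=0$ forces $m_1^2=m_2^2$, and hence $m_1=m_2\ne0$. Then $c_1=c_2=-c_3$, and the coefficient of $\mu^3$ in $\Omega$ is $-c_1(\beta_1+\beta_3)\ne0$.

Suppose finally that there is no gravity mode. If $j_3$ is steady, then nontriviality gives $m_1=-m_2\ne0$ and $n_1\ne n_2$, so $\Omega'(0)\ne0$. Otherwise all three are Rossby modes, and $\Omega'(0)=0$ is case (b). After conjugating and permuting, we may take $m_1,m_2>0>m_3$. With $\hat c=|c_3|$ we have
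\[
c_1+c_2=\hat c,\qquad c_1n_1+c_2n_2=\hat c\,n_3,
\]
and $\hat c\le\frac13$ because $l_3\ge|m_3|\ge2$. The function $f=F-\hat c^2G$ is convex on $[2,\infty)$, since
\[
f''(n)=\frac{16(12-27\hat c^2)}{(4n-3)^3}-\frac{2(1-\hat c^2)}{n^3}\ge\frac{4-19\hat c^2}{4n^3}>0 .
\]
Since $G>0$ and $c_1,c_2<\hat c$, formula \eqref{eq:beta} and Jensen's inequality give
\[
c_1\beta_1+c_2\beta_2>c_1f(n_1)+c_2f(n_2)\ge\hat cf(n_3)=\hat c\beta_3 .
\]
By \eqref{eq:R}, $\Omega'''(0)\ne0$.
\end{proof}

We define $\cE$ to be the set of positive zeros of the functions $\Omega$ of all nontrivial triads. By analyticity and Lemma~\ref{lem:res}, each such $\Omega$ has finitely many zeros in any bounded interval. Hence $\cE$ is countable.

\section{Uniform Bound}\label{sec:unif}

The constants implied by $\lesssim$ in this section are independent of $\del$ and $\eps$. Put
\[
\ell(U)=\|\nabla U\|_\infty+\kappa\|U\|_\infty .
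\]

\begin{lemma}\label{lem:norm}
For integers $p\ge0$, the norms $|U|_p$ and $\|U\|_{p,\mu}$ are uniformly equivalent. For even $p$,
\begin{equation}\label{eq:commest}
\|A^pQ(U,U)-Q(U,A^pU)\|\lesssim\ell(U)\|U\|_{p,\mu}.
\end{equation}
For real $s>2$,
\begin{equation}\label{eq:sob}
\|U\|_{H^s}\lesssim\|U\|_{s,\mu},\qquad \ell(U)\lesssim\kappa^{2-s}\|U\|_{s,\mu},
\end{equation}
and the map $((u,h),(v,k))\mapsto(0,hk)$ is uniformly bounded in $\|\cdot\|_{s,\mu}$. For bounded $\mu$, that norm is uniformly equivalent to the $H^s$ norm.
\end{lemma}

\begin{proof}
Say that an operator has \emph{weight} $p$ if it is a finite sum of terms $a\,\kappa^j(\mu z)^i\nabla^k$ with $i+j+k\le p$. Here $a$ denotes any tensor field that is bounded, with all its derivatives, uniformly in $\mu$. Because $\nabla(\mu z)=\kappa^2a$, weights add under composition. Moreover, moving a factor $\nabla$ past another factor in a term of weight $p$ produces an error that is $\kappa$ times an operator of weight $p-1$.

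Let $H=\nabla^*\nabla+\mu^2z^2$, acting on tensors of any type. Then $A^2=H+\kappa^2a$ with $a\ge1$. This gives the equivalence for $p\le1$, and then $\|A^pU\|\lesssim|U|_p$ for all $p$.

For the converse, let $p\ge2$, and let $X$ run over the monomials $\kappa^j(\mu z)^i\nabla^k$ of weight $p-1$. The operator $HX-XA^2$ is $\kappa$ times an operator of weight $p$. Hence
\begin{align*}
|U|_p^2&\lesssim\sum_X\ip{HXU}{XU}+\kappa^2|U|_{p-1}^2\\
&\lesssim\sum_X|\ip{XA^2U}{XU}|+\kappa|U|_p|U|_{p-1}
\lesssim\big(|A^2U|_{p-2}+\kappa|U|_{p-1}\big)|U|_p .
\end{align*}
In the last step one factor of $X$ was moved to the other side of the inner product. Since $A\ge\kappa$, induction gives $|U|_p\lesssim\|A^pU\|$.

Next we claim that, for tensor fields $V,W$ and $i+k+k'\le q$,
\begin{equation}\label{eq:moser}
\big\|w^i|\nabla^kV|\,|\nabla^{k'}W|\big\|\lesssim\|V\|_\infty|W|_q+\|W\|_\infty|V|_q .
\end{equation}
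Without the factor $w^i$ this is Moser's inequality. In general, multiply $V$ and $W$ by cutoffs $\chi(w^2/\rho^2)$ to the regions $w\approx\rho$, for dyadic $\rho\gtrsim\kappa$. The derivatives of order $j$ of these cutoffs are $O(\kappa^j)$. Applying Moser's inequality in each region and summing squares gives \eqref{eq:moser}.

For even $p$, the operator $A^p-H^{p/2}$ is $\kappa$ times an operator of weight $p-1$. Also, $Q(U,V)$ is a contraction of $U\otimes\nabla V$ with a parallel tensor. Expand the left side of \eqref{eq:commest} by the Leibniz rule. The terms in which the first factor $U$ is differentiated are bounded by \eqref{eq:moser} with $V=W=\nabla U$ and $q=p-1$. In each remaining term, $U$ multiplies $\kappa$ times an operator of weight $p$ applied to $U$. This proves \eqref{eq:commest}.

The comparisons with $H^s$ follow from the integer case by interpolation. The product bound follows from \eqref{eq:moser} by bilinear interpolation between integers $p\ge2$. Finally, the bound on $\ell(U)$ follows from $\|U\|\le\kappa^{-s}\|U\|_{s,\mu}$ and the inequalities
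\[
\|\nabla^kU\|_\infty\lesssim\|U\|^{1-(k+1)/s}\|U\|_{H^s}^{(k+1)/s},\qquad k=0,1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:loc}
Let $2<r\le s$. There are $c,B>0$, depending only on $r$ and $s$, such that the solution of \eqref{eq:sym} with data $U_0\in H^s$ belongs to $C^0([0,T];H^s)$ for $T=c\kappa^{r-2}/\|U_0\|_{r,\mu}$, and
\[
\max_{[0,T]}\|U\|_{s,\mu}\le B\|U_0\|_{s,\mu}.
\]
If $\mu$ is bounded and $U_0$ ranges over a compact subset of $H^s$, then all the values $U(t)$, $0\le t\le T$, lie in one compact subset of $H^s$.
\end{proposition}

\begin{proof}
We use the Bona--Smith argument in its frequency-envelope form \cite{BS,IT}. Fix an even $p>s$. Integration by parts gives $|\ip{Q(U,V)}V|\lesssim\ell(U)\|V\|^2$. By Lemma~\ref{lem:comm} and \eqref{eq:commest}, solutions therefore satisfy
\begin{equation}\label{eq:energy}
\tfrac d{dt}\|U\|_{p,\mu}\lesssim\ell(U)\|U\|_{p,\mu},\qquad
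\tfrac d{dt}\|U-V\|\lesssim(\ell(U)+\ell(V))\|U-V\| .
\end{equation}
The second inequality gives uniqueness.

Let $\lambda_k=2^k\kappa$, and let $\Pi_k$ be the spectral projection of $A$ onto $[0,\lambda_k)$, so that $\Pi_0=0$. Let $U^k$ be the smooth local solution with data $\Pi_kU_0$. It can be continued as long as its $H^p$ norm is bounded \cite[\S16.1]{T3}. For $\alpha\in\{r,s\}$ set
\[
b_k=\lambda_k^{\alpha-p}\|\Pi_kU_0\|_{p,\mu},\qquad\text{so that}\qquad \sum_kb_k^2\lesssim\|U_0\|_{\alpha,\mu}^2 .
\]
As long as $\int_0^t\ell(U^k)\le1$ for all $k\le N$, the inequalities \eqref{eq:energy} give
\[
\lambda_k^\alpha\|U^k-U^{k-1}\|+\lambda_k^{\alpha-p}\|U^k-U^{k-1}\|_{p,\mu}\lesssim b_k,\qquad 1\le k\le N.
\]
Hence the part of $U^k-U^{k-1}$ in the range of $\Pi_{i+1}-\Pi_i$ has $\|\cdot\|_{\alpha,\mu}$ norm $\lesssim2^{-\min(\alpha,p-\alpha)|i-k|}b_k$. By Young's inequality,
\begin{equation}\label{eq:env}
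\|U^N-U^{N'}\|_{\alpha,\mu}^2\lesssim\sum_{k>N'}b_k^2,\qquad 0\le N'<N .
\end{equation}
Taking $N'=0$ and $\alpha=r$ and using \eqref{eq:sob} gives $\ell(U^k)\lesssim\kappa^{2-r}\|U_0\|_{r,\mu}$ for $k\le N$. For small $c$, a continuity argument therefore shows that $\int_0^T\ell(U^k)\le1$ for all $k$. Now \eqref{eq:env} with $\alpha=s$ shows that $U^N$ converges in $C^0([0,T];H^s)$ to a solution with the stated bound.

For bounded $\mu$, the right side of \eqref{eq:env} tends to zero as $N'\to\infty$ uniformly on compact sets of data, as one sees by approximating the data by smooth fields. For fixed $N'$, the solutions $U^{N'}$ are bounded in $H^p$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
(1) By the product bound in Lemma~\ref{lem:norm} and the contraction principle, when $\del K$ is small the substitution $h=\tilde h+\del\tilde h^2/4$ is invertible and changes norms by $O(\del K^2)$. Now apply Proposition~\ref{prop:loc} with $r=s$. The depth of any $C^1$ solution stays positive, so uniqueness also carries over to \eqref{eq:swe}.

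(2) Suppose that $\|U\|_{H^s}\le B$ on $[0,T]$. Note that $\eps\to0$. For fixed $\tau>0$, let $v_\tau$ be $u(0)$ rotated pointwise through the angle $\tau z$. Duhamel's formula for the first equation in \eqref{eq:swe} gives
\[
\|u(\tau\eps)-v_\tau\|\lesssim\tau(\eps B^2+B/\mu)\to0 .
\]
Hence $\|v_\tau\|_{H^s}\le B$ for every $\tau$. This contradicts $\|\nabla v_\tau\|\ge\tau\|\,|\nabla z|\,u(0)\|-\|\nabla u(0)\|$.
\end{proof}

\section{Long-Time Bound and Convergence}\label{sec:conv}

In this section $\mu$ is bounded and $\del\to0$. For bounded solutions, the original and symmetrized unknowns therefore differ by $O(\del)$ in $H^s$.

\begin{proposition}\label{prop:long}
Let $\eps\to0$ and $\mu\to\mu_*<\infty$ along a sequence, and let the initial data tend to $U_0$ in $H^s$, $s>2$. Assume that either $\mu_*=0$ or
\begin{equation}\label{eq:NR}
|\Omega(\mu)|/\del\to\infty\quad\text{for every nontrivial triad.}
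\end{equation}
Then for every $T$ the solutions eventually exist on $[0,T]$ and are uniformly bounded in $H^s$. If \eqref{eq:NR} holds, then so does \eqref{eq:profile}.
\end{proposition}

\begin{proof}
It suffices to find a constant $C_0$ such that, whenever the solutions are eventually bounded in $H^s$ on $[0,T']$,
\begin{equation}\label{eq:apriori}
\limsup\ \max_{[0,T']}\|U\|_{s,\mu}\le C_0e^{C_0T'} .
\end{equation}
Indeed, Proposition~\ref{prop:loc} then extends any such $T'\le T$ by a fixed amount, starting from $T'=0$. In proving \eqref{eq:apriori} we may pass to subsequences.

\emph{Step 1: the limit system.}
Finitely many applications of Proposition~\ref{prop:loc} show that the values $U(t)$, $t\le T'$, lie in a compact subset of $H^s$. Approximating by smooth fields and using the last assertion of Lemma~\ref{lem:modes}, we see that the modes with $l>R$ contribute $o(1)$ to $\|U(t)\|_{s,\mu}$ as $R\to\infty$, uniformly in $t$ and along the sequence.

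Let $a_j=e^{-i\omega_jt/\del}\ip U{\Phi_j}$, so that $a_{\bar j}=\overline{a_j}$. By \eqref{eq:sym},
\begin{equation}\label{eq:ode}
\begin{gathered}
\frac d{dt}\overline{a_{j_1}}=-\sum_{j_2,j_3}\tau_{123}\,e^{i\Omega t/\del}a_{j_2}a_{j_3},\\
\tau_{123}=\frac12\int\Phi_{j_1}\cdot\big(Q(\Phi_{j_2},\Phi_{j_3})+Q(\Phi_{j_3},\Phi_{j_2})\big).
\end{gathered}
\end{equation}
The sum runs over triads. It is the limit, uniform in $t$ and along the sequence, of the sums over $l_2,l_3\le R$. Each $a_j$ is uniformly Lipschitz. Hence, along a subsequence, every $a_j$ converges uniformly, and every $\Omega/\del$ has a limit $\vartheta\in[-\infty,\infty]$. We keep the notation $a_j$ for the limits.

By the Riemann--Lebesgue lemma, the triads with infinite $\vartheta$ drop out of the time integral of \eqref{eq:ode}. So the limits satisfy \eqref{eq:ode} with the sum restricted to triads having finite $\vartheta$, with $\Omega/\del$ replaced by $\vartheta$, and with $\tau$ evaluated at $\mu_*$. Because the tails are uniformly small, it remains only to bound $\sum(1+n)^s|a_j|^2$ for this system.

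If \eqref{eq:NR} holds, only trivial triads remain. If $\mu_*=0$, then $\mu/\del=1/\eps\to\infty$, so finiteness of $\vartheta$ requires $\Omega(0)=\Omega'(0)=0$. The nontrivial triads that remain are then of type (a) or (b) in Lemma~\ref{lem:res}. In both cases, steady modes occur only in trivial triads.

\emph{Step 2: trivial triads.}
By \eqref{eq:rev} and $\cR\Phi_j=\Phi_j$, every $\tau_{123}$ is purely imaginary. If the triad is trivial and $j_1$ is steady, then $\tau_{123}$ is unchanged when all three modes are conjugated. It is then real as well, and so it vanishes. Thus the steady amplitudes are constant.

Let $U^\circ=\sum_{j\text{ steady}}a_j\Phi_j(\mu_*)$ be the steady part of $U_0$. The trivial triads contribute $i\gamma_ja_j$ to $da_j/dt$, where
\begin{equation}\label{eq:gamma}
\gamma_j=i\ip{Q(U^\circ,\Phi_j)+Q(\Phi_j,U^\circ)}{\Phi_j}\Big|_{\mu=\mu_*}.
\end{equation}
This number is real, because the steady amplitudes are real and the $\tau_{123}$ are imaginary. Under \eqref{eq:NR} we conclude that $a_j(t)=e^{i\gamma_jt}a_j(0)$. This proves \eqref{eq:apriori}. It also proves \eqref{eq:profile}, since the limit does not depend on the subsequence.

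From now on $\mu_*=0$. For weights $f_j\ge0$, symmetrizing \eqref{eq:ode} gives
\begin{equation}\label{eq:wt}
\frac d{dt}\sum f_j|a_j|^2=-\frac23\operatorname{Re}\sum\big(f_{j_1}\tau_{123}+f_{j_2}\tau_{231}+f_{j_3}\tau_{312}\big)e^{i\vartheta t}a_{j_1}a_{j_2}a_{j_3},
\end{equation}
provided that the unsymmetrized sum converges absolutely. The sum on the right is over the remaining nontrivial triads.

\emph{Step 3: triads of type (a).}
Each mode lies in finitely many of these. At $\mu=0$ their members have the form
\[
\Phi_{j_1}=(v,0),\qquad \Phi_{j_2}=(\nabla Y,k),\qquad \Phi_{j_3}=(\nabla Y',k'),
\]
where $\dv v=0$ and $Y,Y'$ are spherical harmonics of the same degree. Therefore
\begin{align*}
2\tau_{123}&=\int v\cdot\nabla\big(\nabla Y\cdot\nabla Y'+\tfrac12kk'\big)=0,\\
2(\tau_{231}+\tau_{312})&=\int\nabla_v(\Phi_{j_2}\cdot\Phi_{j_3})-\int v\cdot\big(\Delta Y\,\nabla Y'+\Delta Y'\,\nabla Y+\nabla(\nabla Y\cdot\nabla Y')\big)=0 .
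\end{align*}
So these triads do not force the Rossby modes. By \eqref{eq:wt}, they also conserve the sum of $|a_j|^2$ over the gravity modes of each degree. The gravity modes therefore make a constant contribution to $\sum(1+n)^s|a_j|^2$.

\emph{Step 4: triads of type (b).}
Here $\Phi_j(0)$ is a unimodular multiple of $R_l$. For velocities $u,u'$ we have
\[
\nabla_uu'+\nabla_{u'}u=(\curl u)\,u'^\perp+(\curl u')\,u^\perp+\nabla(u\cdot u').
\]
Hence, up to a unimodular factor common to the triad,
\begin{equation}\label{eq:Gamma}
2\tau_{123}=\frac{(n_3-n_2)\,\Gamma}{\sqrt{n_1n_2n_3}},\qquad
\Gamma=\int Y_{l_3}^{m_3}\,\nabla^\perp Y_{l_1}^{m_1}\cdot\nabla Y_{l_2}^{m_2}.
\end{equation}
The quantity $\Gamma$ is alternating. By rotation invariance it vanishes unless the degrees satisfy the triangle inequalities. Triads with three equal degrees have $\tau=0$. Otherwise $\sum c_i=\sum n_ic_i=0$ gives
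\begin{equation}\label{eq:cross}
c_1:c_2:c_3=(n_3-n_2):(n_1-n_3):(n_2-n_1),
\end{equation}
so the degrees are distinct. Order them as $l_1<l_2<l_3$, and put
\[
\Theta=\frac{(l_3-l_2)|\Gamma|}{l_1^2\,l_3}.
\]
Lemma~\ref{lem:tri} in the appendix shows that each mode lies in finitely many such triads with $\Gamma\neq0$. It also shows that the trilinear form with coefficients $\Theta$ is bounded on $\ell^2\times\ell^2\times\ell^2$.

For Rossby modes let $\zeta_j=\sqrt n\,a_j$ and $f_j=n\,g_j$, where $g_j=\min(n,R)^{s-1}$. For all other modes let $f_j=0$. In terms of $\zeta$, the unsymmetrized coefficients are $O_R(|\Gamma|/l_1^2)=O_R(l_3\Theta)$. Since $l_3<2l_2$ and $\sum n^{1/2}|\zeta_j|^2$ is bounded on $[0,T']$, their sum converges absolutely. So \eqref{eq:wt} holds in time-integrated form.

Up to sign, the symmetrized coefficient of $\zeta_{j_1}\zeta_{j_2}\zeta_{j_3}$ is
\[
\frac\Gamma2\Big[(g_1-g_2)\Big(\frac1{n_2}-\frac1{n_3}\Big)+(g_3-g_2)\Big(\frac1{n_1}-\frac1{n_2}\Big)\Big].
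\]
For $R=1$ it vanishes, so $\|\zeta\|_{\ell^2}$ is conserved. In general we have $|g_1-g_2|\le g_2\le g_3$ and $g_3-g_2\le Cg_2(l_3-l_2)/l_3$, with $C$ independent of $R$. Hence the coefficient is at most $C\Theta\sqrt{g_2g_3}$ in modulus, and Lemma~\ref{lem:tri} gives
\[
\frac d{dt}\sum g_j|\zeta_j|^2\le C\|\zeta(0)\|_{\ell^2}\sum g_j|\zeta_j|^2 .
\]
Apply Gronwall's inequality and let $R\to\infty$. Together with Steps 2 and 3, this proves \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:long} and~\ref{thm:waves}]
Condition \eqref{eq:NR} holds if $0<\mu_*\notin\cE$. By Lemma~\ref{lem:res}, it also holds if $\mu_*=0$ and $\mu^3/\del=\del^2/\eps^3\to\infty$. This proves Theorem~\ref{thm:waves}.

Fix $s,K,T$. Call a sequence of parameters and data \emph{bad} if $\eps\to0$, the data have $H^s$ norm at most $K$, and the $i$-th solution either fails to exist on $[0,T]$ or exceeds $i$ in $H^s$ there. We claim that no bad sequence with convergent $\mu$ satisfies $\mu\to0$ or \eqref{eq:NR}. Otherwise, fix $2<r<s$ and pass to a subsequence along which the data converge in $H^r$. Proposition~\ref{prop:long} bounds the solutions in $H^r$ on $[0,T]$. A fixed number of applications of Proposition~\ref{prop:loc} then bounds them in $H^s$, which is a contradiction.

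Let $\cE(s,K,T)$ be the set of finite limits of $\mu$ along bad sequences. By the claim, it is contained in $\cE$. If the conclusion of Theorem~\ref{thm:long} failed for a compact set $I$, then $I$ would contain a point of $\cE(s,K,T)$.

It remains to show that $\cE(s,K,T)$ has no finite accumulation point. Suppose that it contains a convergent sequence of distinct points $\mu^{(i)}$. Enumerate the nontrivial triads. From a bad sequence for $\mu^{(i)}$ choose a term of index at least $i$, so far out that $\eps<1/i$, $|\mu-\mu^{(i)}|<1/i$, and $|\Omega(\mu)|\ge i\del$ for each of the first $i$ triads having $\Omega(\mu^{(i)})\ne0$. Each $\Omega$ vanishes at only finitely many $\mu^{(i)}$. So the chosen terms form a bad sequence satisfying \eqref{eq:NR}, contrary to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zonal}]
Let $U_*$ be a weak-$*$ limit point. Multiplying \eqref{eq:sym} by $\del$ shows that $LU_*=0$ at $\mu=\mu_*$. Applying $\eps\cV$ to \eqref{eq:sym} and using Lemma~\ref{lem:comm} shows that $u_*\cdot\nabla z=0$. Since $\dv u_*=0$, it follows that $u_*=g(z)e$ and $\nabla h_*=\mu_*zg\nabla z$. The function $g$ is bounded because $u_*$ is Lipschitz. Hence $U_*(t)\in Z_{\mu_*}$ for almost every $t$.

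Now return to the original unknowns, and let $\rho=1+\del h$ and $q=\cV U$. The potential vorticity $(z-\eps\curl u)/\rho=z-\eps q/\rho$ is transported by the flow. Hence $\int\rho\,\Psi(z-\eps q/\rho)$ is conserved for smooth $\Psi$.

Given a smooth $g$, extended to have compact support, choose $\Psi''=g$ and $\Psi(0)=\Psi'(0)=0$. Taylor's formula and integration by parts give
\[
\int\rho\,\Psi(z-\eps q/\rho)=\int\Psi(z)-\eps\ip UV+O(\eps^2),\qquad V=\big(ge,\ \mu(z\Psi'-\Psi)\big).
\]
This $V$ is the field \eqref{eq:zonal} with $C=0$. Since $\int h$ is also conserved,
\begin{equation}\label{eq:frozen}
\max_{[0,T]}|\ip{U(t)-U(0)}V|=O(\eps)
\end{equation}
for every $V$ of the form \eqref{eq:zonal}. Thus $U_*(t)-U_0$ is orthogonal to $Z_{\mu_*}$, which proves the first assertion.

Suppose that $U_0\in Z_{\mu_*}$. By \eqref{eq:frozen} and density, $\ip{U(t)}{U_0}\to\|U_0\|^2$ uniformly in $t$. Conservation of the energy $\int(\rho|u|^2+h^2)$ gives $\|U(t)\|\to\|U_0\|$ uniformly in $t$. So $U\to U_0$ in $C^0L^2$, and by interpolation in $C^0H^r$ for $r<s$. Proposition~\ref{prop:loc} with $2<r<s$ now extends the interval of uniform boundedness by an amount depending only on $r$, $s$, $\mu_*$ and $U_0$. Iterating reaches any $T$.
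\end{proof}

\appendix
\section{Resonant Interactions of Rossby--Haurwitz Waves}

\subsection{Diagonal matrix coefficients}
The rotation with middle Euler angle $\theta$ acts on $Y_l^{\pm m}$, $m\ge0$, with a diagonal matrix coefficient of modulus $|y_{l,m}(x)|$, where
\[
x=\cos^2(\theta/2),\qquad y_{l,m}(x)=x^mP^{(0,2m)}_{l-m}(2x-1);
\]
see \cite[Chapter 4]{Ed}. Under Haar measure, $x$ is uniformly distributed on $[0,1]$. The function $y=y_{l,m}$ satisfies
\[
|y|\le1,\qquad \int_0^1y^2\,dx=\frac1{2l+1},\qquad \big(x(1-x)y'\big)'+(n-m^2/x)y=0 .
\]

\begin{lemma}\label{lem:jacobi}
For $1\le m\le l$, we have $\int_0^1y^4\,dx\lesssim\log(1+l)/(n-m^2)$.
\end{lemma}

\begin{proof}
Let $x_0=m^2/n$ and $b=1-x_0$, so that $nb=n-m^2$. If $nb^2\le100$, then $nb\lesssim l$ and the $L^2$ identity suffices. Otherwise set
\[
t_0=(bx_0^2/n)^{1/3}\le\min(x_0,b/4),\qquad t_1=1/(nb)\le b/100,\qquad I=[x_0+t_0,1-t_1].
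\]
Let a dot denote $d/d\xi=x(1-x)\,d/dx$. Then $\ddot y+Vy=0$, where $V=n(1-x)(x-x_0)$.

On $I$ we use the Liouville--Green energy
\[
E=(y/g)^2+(g\dot y-\dot gy)^2,\qquad g=V^{-1/4},
\]
which satisfies $|\dot E|\le|g\ddot g|E$. With $\varpi=x(1-x)/(x-x_0)$ we have $\dot g/g=(x-\varpi)/4$ and $|\dot\varpi|\le\varpi+\varpi^2$. Hence $|g\ddot g|\lesssim V^{-1/2}(1+\varpi^2)$. Splitting $I$ at $x_0+b/2$ gives
\[
\int_I|g\ddot g|\,d\xi\lesssim\int_{t_1}^\infty\frac{dt}{(nb)^{1/2}t^{3/2}}
+\int_{t_0}^{b/2}\Big(\frac1{(x_0+t)b}+\frac{(x_0+t)b}{t^2}\Big)\frac{dt}{(nbt)^{1/2}} .
\]
The first integral is $O(1)$. In the second, the first summand contributes $O(1/m)$ if $b\ge\frac12$, and $O((nb^2)^{-1/2})$ otherwise. The second summand contributes $O((b/n)^{1/2}x_0t_0^{-3/2})=O(1)$.

At $x=1-t_1$ we have $V\approx1$ and $|\dot g|\lesssim1$, and integrating the differential equation from $x=1$ gives $|\dot y|\le nbt_1=1$. So $E\lesssim1$ on all of $I$. In particular $y^4\lesssim1/V$ there, and
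\[
\int_{x_0+t_0}^1y^4\,dx\lesssim t_1+\int_I\frac{dx}V\lesssim\frac{\log(1+l)}{nb}.
\]

Next let $V_1=nbt_0=(mb)^{4/3}$. We have $V_1\gtrsim1$, since either $b\ge\frac12$ or $m^2\ge n/2$. At $x_0+t_0$ we have $V\approx V_1$ and $\varpi\approx x_0b/t_0=V_1^{1/2}$. Hence at that point
\[
y^2\lesssim V_1^{-1/2},\qquad \dot y^2\lesssim V_1^{1/2}.
\]
These bounds persist on $[x_0,x_0+t_0]$, because that interval has $\xi$-length $O(V_1^{-1/2})$ and $0\le V\le V_1$ on it.

For $x<x_0$, the function $y^2$ is convex in $\xi$ and tends to zero as $\xi\to-\infty$. It is therefore nondecreasing, and $y^2\lesssim V_1^{-1/2}$ there too. Multiplying the differential equation by $y$ and integrating gives
\[
\int_0^{x_0}(m^2/x-n)y^2\,dx\le(y\dot y)(x_0)\lesssim1 .
\]
Since $m^2/x-n\ge nt_0/x_0$ for $x\le x_0-t_0$, we conclude that
\[
\int_0^{x_0+t_0}y^4\,dx\lesssim\frac{t_0}{V_1}+V_1^{-1/2}\frac{x_0}{nt_0}=\frac2{nb}.\qedhere
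\]
\end{proof}

\subsection{Interaction coefficients}

\begin{lemma}\label{lem:Gamma}
If $l_1<l_2<l_3\le l_1+l_2$ and all $m_i\ne0$, then the quantity $\Gamma$ in \eqref{eq:Gamma} satisfies
\[
|\Gamma|^2\lesssim l_1^2\,l_3^{5/2}\log(1+l_3)\,\big[(n_1-m_1^2)(n_3-m_3^2)\big]^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $|\Gamma|^2$ over all $m_1,m_2,m_3$. The tensor product of three irreducible representations of $SO(3)$ has at most one invariant vector up to scalars, and the projection onto it is the average over the group. Since $\Gamma$ is an invariant trilinear form, writing $y_i=y_{l_i,|m_i|}$ we obtain
\begin{equation}\label{eq:holder}
|\Gamma|^2=\Sigma\int_{SO(3)}\prod_i\ip{gY_{l_i}^{m_i}}{Y_{l_i}^{m_i}}\,dg
\le\Sigma\,\|y_1\|_{L^4}\|y_2\|_{L^2}\|y_3\|_{L^4}.
\end{equation}

To compute $\Sigma$ we use the addition theorem. The reproducing kernel of degree $l_i$ is $k_i(\theta)=\frac{2l_i+1}{4\pi}P_{l_i}(\cos\theta)$, where $\theta$ is the distance between the two points. In frames parallel along the geodesic joining them, its mixed Hessian is $-\operatorname{diag}(k_i'',k_i'/\sin\theta)$. Hence
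\[
\Sigma=8\pi^2\int_0^\pi k_3\,(k_1''k_2'+k_1'k_2'')\,d\theta=-8\pi^2\int_0^\pi k_1'k_2'k_3'\,d\theta .
\]
The standard bound $|\prt_\theta P_l(\cos\theta)|\lesssim\min\big(l^2\sin\theta,(l/\sin\theta)^{1/2}\big)$ \cite[\S7.32]{Sz} now gives
\[
\Sigma\lesssim l_1l_3^3\int_0^{\pi/2}\min\big(l_1^2,\,l_1^{1/2}\theta^{-3/2}\big)\,d\theta\lesssim l_1^2l_3^3 .
\]
Insert this and Lemma~\ref{lem:jacobi} into \eqref{eq:holder}.
\end{proof}

\subsection{Counting resonant triads}
Let $\mathcal T$ be the set of triples of Rossby modes with
\[
l_1<l_2<l_3\le l_1+l_2,\qquad \textstyle\sum m_i=0,\qquad \sum c_i=0 .
\]

\begin{lemma}\label{lem:tri}
On $\mathcal T$ we have $l_3\lesssim l_1^{3/2}$. Moreover, with $\Theta=(l_3-l_2)|\Gamma|/(l_1^2l_3)$,
\[
\sum_{\mathcal T}\Theta\,|\zeta_{j_1}\zeta'_{j_2}\zeta''_{j_3}|\lesssim\|\zeta\|_{\ell^2}\|\zeta'\|_{\ell^2}\|\zeta''\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
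By \eqref{eq:cross}, $|c_2|=|c_1|+|c_3|$ and $|m_2|=|m_1|+|m_3|$. Note also that $|c_i|\le1/(l_i+1)$. If $l_1\le l_2/2$, then
\[
\frac1{n_1}\le|c_1|=|c_2|\,\frac{n_3-n_2}{n_3-n_1}\lesssim\frac{l_1}{l_3^2}.
\]
This gives the first assertion, which is obvious when $l_1>l_2/2$.

Write $c_i=\nu_i/d_i$ in lowest terms, so that $d_i\mid n_i$ and $d_i>l_i$. Divide $\mathcal T$ into dyadic classes
\[
l_1\approx\lambda,\qquad l_3\approx\Lambda,\qquad \max d_i\approx D,
\]
fixing also an index at which the maximum is attained. Then $\Lambda^{2/3}\lesssim\lambda\lesssim\Lambda\lesssim D\lesssim\Lambda^2$. Divide each class into blocks by restricting $l_2$ to an interval of length $\lambda$. This confines $l_3$ to an interval of length $O(\lambda)$, and within a class these intervals have bounded overlap. Below, $\Lambda^{o(1)}$ denotes a quantity that is $O(\Lambda^\eta)$ for every $\eta>0$.

\emph{Size of the coefficients.}
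Since $|m_3|\le l_2$, we have $n_3-m_3^2\ge l_3(l_3-l_2)$. Since $l_3-l_2\le l_1$, Lemma~\ref{lem:Gamma} gives
\[
\Theta^2\le\Lambda^{o(1)}(\Lambda/\lambda)^{1/4}(n_1-m_1^2)^{-1/4}.
\]
Next,
\[
n_1-m_1^2\ge n_1(1-l_1|c_1|)\ge n_1\big(1-l_1/l_2+l_1/d_3\big).
\]
The right side is $\gtrsim\lambda^2$ if $l_1\le l_2/2$. Otherwise $\lambda\approx\Lambda$, and it is $\gtrsim\Lambda^3/D$. In both cases
\begin{equation}\label{eq:size}
\Theta^2\le\Lambda^{o(1)}\min\big(\Lambda^{-1/4},\ \lambda^{-3/4}D^{1/4}\big).
\end{equation}

\emph{Reduction to counting.}
Any two members of a triad determine the values of $m$ and $c$ for the third, and hence determine it. Suppose that, for some position $i$, each mode occurs in that position in at most $N$ triads of a block. By the Cauchy--Schwarz inequality, the trilinear form restricted to the block has norm at most $N^{1/2}\max\Theta$.

We shall use two elementary facts. An integer $0<|k|\le\Lambda^{O(1)}$ has $\Lambda^{o(1)}$ divisors. Also, the congruence $l(l+1)\equiv0\pmod k$ has at most as many solutions modulo $k$ as $k$ has divisors.

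\emph{Large denominators.}
Suppose that $D\ge\Lambda^{11/10}$. Fix the member $j_i$ with the largest denominator, and call the other positions $p$ and $q$. Since $\sum c_i=0$, we have $d_i\mid n_pn_q$. So, after possibly exchanging $p$ and $q$, some divisor of $d_i$ that is at least $\sqrt{d_i}$ divides $n_p$. This leaves $\Lambda^{o(1)}(1+\lambda D^{-1/2})$ choices for $l_p$ in the block.

The resonance conditions give
\[
m_pn_i(n_q-n_p)=m_in_p(n_i-n_q).
\]
Hence $n_q-n_p$ divides the nonzero integer $m_in_p(n_i-n_p)$. This leaves $\Lambda^{o(1)}$ choices for $l_q$, after which $m_p$ is determined. By \eqref{eq:size},
\[
N\max\Theta^2\le\Lambda^{o(1)}\big(\Lambda^{-1/4}+(\lambda/D)^{1/4}\big)\le\Lambda^{-1/40+o(1)} .
\]

\emph{Small denominators.}
Suppose that $D<\Lambda^{11/10}$, and fix $j_1$. There are $O(\Lambda^{1/5})$ choices for $(\nu_2,\nu_3)$, because $|\nu_i|<d_i/l_i$. The relation $\sum c_i=0$ can be written as
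\[
(\nu_1d_2+\nu_2d_1)(\nu_1d_3+\nu_3d_1)=\nu_2\nu_3d_1^2\ne0,
\]
which leaves $\Lambda^{o(1)}$ choices for $d_2$. Since $d_2\mid l_2(l_2+1)$ and $l_2<d_2$, there are then $\Lambda^{o(1)}$ choices for $l_2$. These data determine the triad. By \eqref{eq:size},
\[
N\max\Theta^2\le\Lambda^{1/5-1/4+o(1)}=\Lambda^{-1/20+o(1)} .
\]

Thus every block has norm at most $\Lambda^{-1/80+o(1)}$. By the bounded overlap and the Cauchy--Schwarz inequality, so does every class. For each dyadic $\Lambda$ there are $\Lambda^{o(1)}$ classes, so summing over $\Lambda$ completes the proof.
\end{proof}

\end{document}
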